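\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[square]{natbib}
\usepackage{enumitem}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{allcolors=[rgb]{0.1,0.1,0.4}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\ic}[1]{\mathbf{#1}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ps}{\mathcal{P}_{\mathrm{s}}}
\newcommand{\Os}{\Omega_{\mathrm{s}}}
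\newcommand{\Nat}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}

\title[Strict splittings for stacks and universes]{Strict splittings for stacks and universes of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hierarchy of inaccessible sets lifts to a strictly cumulative hierarchy of universes with realignment in the sheaves on any small site. The proof uses no choice, no excluded middle and no power sets. In intuitionistic set theory it gives realignment along all monomorphisms. This solves, in constructive set theory, a problem of Gratzer, Shulman and Sterling. We also extend the comonadic description of the right splitting of a fibration to an arbitrary elementary topos: every internal functor is a weak equivalence followed by a functor with realignment. It follows that every universe with descent has a generic map with realignment, and that the Joyal--Tierney model structure exists over a topos with natural numbers exactly when the axiom of stack completions holds.
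\end{abstract}

\maketitle

\section{Introduction}

Every cloven fibration is equivalent to a split one, and \citet{Giraud} gave two universal ways of splitting it. \citet{EMRS} explained the right adjoint one by a comonad. They constructed the cofree split fibration on a functor, and showed that the right splitting of a fibration is its essential image in the cofree one.

The right splitting is strict in a second sense. If a family of its objects is replaced by an isomorphic one on part of the index, the replacement extends to the whole index. This property is called \emph{realignment}. The most important example is the universe of presheaves of \citet{HS}, which is the presheaf of objects of a cofree fibration (Remark~\ref{remright}). For universes, realignment was isolated by \citet{Shulman}, and it is the strictness axiom of \citet{OP}. It is used to interpret cumulativity and univalence in type theory.

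All this takes place in presheaves, and the proof of realignment uses excluded middle. For category theory over a general base topos one needs the same strictness for sheaves and stacks, in intuitionistic logic. The difficulty, already met by Hofmann and Streicher, is that sheaves glue only up to isomorphism. \citet{Streicher} obtained a universe of sheaves by sheafifying the universe of presheaves. \citet{GSS} showed that this can destroy realignment, and constructed cumulative universes with realignment in every Grothendieck topos by a transfinite argument in ZFC. They left a constructive version as an open problem \citep[Section~7.1]{GSS}. Constructively there is an obstacle even for presheaves: the Hofmann--Streicher universe realigns along pointwise decidable monomorphisms, and \citet{SwanPath} found Brouwerian counterexamples beyond those. Other approaches change the question. Algebraic set theory asks only for a locally generic family \citep{JM,BM}, while \citet{CRS}, \citet{Mesiti} and \citet{CHS} pass from sheaves to stacks or higher sheaves.

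Our first main result is a constructive solution of the problem (Theorem~\ref{mthm}). In Aczel's set theory CZF, inaccessible sets $V_0\in V_1\in\cdots$ lift to a strictly cumulative hierarchy of universes in the sheaves on any site presented in $V_0$. The universe of level $k$ classifies all families of sheaves with fibres in $V_k$, and it has realignment along all monomorphisms with truth values in $V_k$. In the intuitionistic set theory IZF, with inaccessible sets closed under power sets, these are all the monomorphisms. Predicatively some such restriction is necessary (Remarks~\ref{remfinal}).

As in \citep{Aczel78,Aczel99,Simpson}, the universe consists of the small subsets of an object of trees modulo bisimulation. The new ingredient is that a member of a set carries a proposition, and \emph{vanishes} when the proposition becomes true. So distinct elements can be made to take prescribed values where a proposition holds, and to remain distinct elsewhere. Terms which collapse when a proposition holds also occur in the W-types with reductions of \citet{SwanW}. Here equality has an explicit recursive description, and no small object argument is involved.

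Our second main result holds in every elementary topos. Each internal functor factors as a weak equivalence followed by a functor with realignment (Theorem~\ref{thmfact}). The proof follows the essential image recipe of \citet[Remark~5.6]{EMRS}, with their comonad replaced by that of a Boolean cover. As a consequence, a universe with descent in any base topos lifts to universes with descent and realignment in internal sheaves (Corollary~\ref{corsheaves}). We also determine when the theory of strong stacks of \citet{JT} is available. They constructed their model structure over Grothendieck toposes; see \citep{EKV} for related structures over other bases. We show that it exists over a topos with natural numbers if and only if the axiom of stack completions of Lawvere and \citet{Bunge} holds (Theorem~\ref{thmjt}).

\subsection*{Outline of the paper}

In Section~\ref{secreal}, we recall realignment and relate it to the cofree fibration.

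In Section~\ref{sectopos}, we prove the factorization theorem and apply it to universes with descent and to strong stacks.

In Section~\ref{secvanishing}, we construct a universe with realignment from an axiomatic notion of smallness.

In Section~\ref{secsheaves}, we verify the axioms for sheaves in CZF and obtain the cumulative hierarchy.

\section{Realignment and the right splitting}\label{secreal}

In this section, we fix the terminology. Let $\ct{E}$ be a locally cartesian closed pretopos; we use its internal language freely. For a category $\ic{C}$ in $\ct{E}$, we write $\ic{C}(X)$ for the fibre over $X$ of its externalization. A map $\pi\colon\widetilde U\to U$ determines an \emph{internal full subcategory}, with object of objects $U$, whose arrows are the functions between fibres of $\pi$.

\begin{definition}\label{defreal}
A functor $F\colon\ic{C}\to\ic{D}$ in $\ct{E}$ has \emph{realignment along} a monomorphism $m\colon Y\rightarrowtail X$ if the following holds. Given $x$ in $\ic{C}(X)$ and isomorphisms
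\[\beta\colon Fx\to d\ \text{ in }\ic{D}(X),\qquad \alpha\colon m^*x\to y\ \text{ in }\ic{C}(Y),\qquad\text{with } F\alpha=m^*\beta,\]
there is an isomorphism $\bar\alpha\colon x\to\bar y$ in $\ic{C}(X)$ such that $m^*\bar\alpha=\alpha$ and $F\bar\alpha=\beta$.

A category $\ic{C}$ has realignment along $m$ if $\ic{C}\to1$ has, and a map $\pi$ has realignment along $m$ if its internal full subcategory has. When $m$ is not mentioned, all monomorphisms are meant.
\end{definition}

For categories, this is the condition behind the acyclic generic objects of \citet{Sterling}. A functor with realignment along all maps $0\to X$ is an \emph{isofibration}. It is a \emph{discrete isofibration} if the liftings are moreover unique.

Following \citet{Streicher} and \citet{GSS}, we consider these axioms on a class of maps $\ct{S}$ in a topos.
\begin{enumerate}[label=(U\arabic*)]
\item $\ct{S}$ is stable under pullback.
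\item $\ct{S}$ contains the monomorphisms.
\item $\ct{S}$ is closed under composition.
\item $\ct{S}$ is closed under dependent products along maps in $\ct{S}$.
\item Some $\pi\in\ct{S}$ is \emph{generic}: every map in $\ct{S}$ is a pullback of $\pi$.
\item $\ct{S}$ contains $\Omega\to1$.
\item (Descent) A map is in $\ct{S}$ if its pullback along some epimorphism is.
\item Some generic map has realignment.
\end{enumerate}

\begin{lemma}\label{lemreal}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Functors with realignment along $m$ are closed under composition and pullback.
\item Discrete isofibrations have realignment.
\item Isofibrations have realignment along complemented monomorphisms.
\item If $f\colon\ct{F}\to\ct{E}$ is a geometric morphism between toposes and $G$ is a functor in $\ct{F}$ with realignment, then $f_*G$ has realignment.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a composite $GF$, first realign $F\alpha$ over $\beta$ using $G$, and then $\alpha$ over the result using $F$. The case of pullbacks is immediate. (b) The lifting of $\beta$ restricts to $\alpha$ by uniqueness. (c) Take $\alpha$ on $Y$, and any lifting of $\beta$ on the complement. (d) We have $(f_*\ic{C})(X)\cong\ic{C}(f^*X)$ naturally, and $f^*$ preserves monomorphisms.
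\end{proof}

\begin{remark}\label{remright}
Let $F\colon\ct{A}\to\ct{B}$ be a functor between small categories. The cofree split fibration $N(F)$ has as fibre over $b$ the category of functors $\ct{B}/b\to\ct{A}$ over $\ct{B}$ \citep[Proposition~3.7 and Theorem~4.1]{EMRS}. When $F$ is a cloven fibration, its right splitting is spanned by the cartesian functors. Regard $N(F)$ as a category in presheaves on $\ct{B}$. An object of $N(F)(X)$ is a functor over $\ct{B}$ from the category of elements of $X$ to $\ct{A}$, and it can be conjugated by any family of vertical isomorphisms. So $N(F)$ and the right splitting have realignment along every pointwise decidable monomorphism: extend $\alpha$ by identities.

If $\ct{V}$ is a small category of sets and $F$ is the projection $\ct{V}^{\mathrm{op}}\times\ct{B}\to\ct{B}$, the objects of $N(F)$ over $b$ are the $\ct{V}$-valued presheaves on $\ct{B}/b$. This is the Hofmann--Streicher universe; compare \citep{Awodey}.
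\end{remark}

\section{A right splitting over any topos}\label{sectopos}

In this section, $\ct{E}$ is an elementary topos. A functor in $\ct{E}$ is a \emph{weak equivalence} if it is fully faithful and essentially surjective in the internal logic. It is a \emph{cofibration} if it is monic on objects, and a \emph{trivial cofibration} if it is both.

Precomposition with a weak equivalence $\ic{A}\to\ic{B}$ is a fully faithful functor $\Cat(\ct{E})(\ic{B},\ic{C})\to\Cat(\ct{E})(\ic{A},\ic{C})$. We call $\ic{C}$ a \emph{stack} if all these functors are equivalences. By \citet{BP}, this holds if and only if the externalization of $\ic{C}$ has effective descent along epimorphisms. A weak equivalence $w$ out of a stack is an equivalence: there is $r$ with $rw\cong\id$, and $wrw\cong w$ gives $wr\cong\id$.

We first extend the essential image from fully faithful functors to faithful ones.

\begin{lemma}\label{lemimage}
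Every faithful functor $F\colon\ic{C}\to\ic{D}$ in $\ct{E}$ factors as a weak equivalence followed by a discrete isofibration.
\end{lemma}
\begin{proof}
Let $\ic{P}$ be the mapping path category of $F$. Its objects are the pairs $(x,\theta)$ with $\theta\colon Fx\to d$ an isomorphism, and an arrow $(x,\theta)\to(x',\theta')$ is an arrow $h\colon x\to x'$. Then $F$ is the equivalence $x\mapsto(x,\id)$ followed by the isofibration $G\colon\ic{P}\to\ic{D}$ given by $G(x,\theta)=d$ and $Gh=\theta'\circ Fh\circ\theta^{-1}$.

Call an isomorphism of $\ic{P}$ \emph{vertical} if $G$ sends it to an identity. As $G$ is faithful, there is at most one vertical isomorphism between two objects. Identify vertically isomorphic objects, and identify an arrow $h$ with $v'hv^{-1}$ for vertical $v$ and $v'$. Arrows whose ends have been identified are composed by inserting the unique vertical isomorphism. We obtain a category $\ic{C}'$ and a functor $Q\colon\ic{P}\to\ic{C}'$ which is fully faithful and surjective on objects. Moreover $G=G'Q$ for a unique $G'$.

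An isomorphism $\beta$ out of $G'Qp$ has a lifting at $Qp$, since it has one at $p$. Any two liftings are of the form $Qk$ and $Qk'$, for isomorphisms $k$ and $k'$ out of $p$. Then $k'k^{-1}$ is vertical, so $Qk=Qk'$. Liftings thus exist uniquely in the internal logic, and $G'$ is a discrete isofibration.
\end{proof}

When $F$ is fully faithful, $\ic{C}'$ is the closure of its image under isomorphism.

\begin{theorem}\label{thmfact}
Every functor $F\colon\ic{C}\to\ic{D}$ in an elementary topos factors as a trivial cofibration $\ic{C}\to\ic{C}^\sharp$ followed by a functor with realignment.
\end{theorem}
\begin{proof}
Every elementary topos admits a geometric morphism $f\colon\ct{F}\to\ct{E}$ with $\ct{F}$ Boolean and $f^*$ faithful \citep[Section~A4.5]{Johnstone}. No choice is needed for this: one can take the double negation sheaves in the closed subtopos of $\ct{E}/\Omega$ complementary to the generic subobject. The unit $\eta$ of $f^*\dashv f_*$ is monic.

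Factor $f^*F$ through its mapping path category as $G\circ j$, where $j\colon f^*\ic{C}\to\ic{P}$ is monic. By Lemma~\ref{lemreal}(c), the isofibration $G$ has realignment. By (d) and (a), so has the pullback of $f_*G$ along $\eta_{\ic{D}}$, which we write
\[\ic{Q}=\ic{D}\times_{f_*f^*\ic{D}}f_*\ic{P}\longrightarrow\ic{D}.\]
The functor $(F,f_*j\circ\eta_{\ic{C}})\colon\ic{C}\to\ic{Q}$ is monic on objects and arrows. Lemma~\ref{lemimage} factors it as a weak equivalence $\ic{C}\to\ic{C}^\sharp$, necessarily monic on objects, followed by a discrete isofibration. The composite $\ic{C}^\sharp\to\ic{Q}\to\ic{D}$ has realignment by Lemma~\ref{lemreal}(b) and (a).
\end{proof}

For $\ic{D}=1$, the category $\ic{C}^\sharp$ is the essential image of $\ic{C}$ in $f_*f^*\ic{C}$, which corresponds to a cofree coalgebra for the comonad $f^*f_*$. In this sense it is a right splitting.

\begin{corollary}\label{cordescent}
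In an elementary topos, \textup{(U1)}, \textup{(U5)} and \textup{(U7)} imply \textup{(U8)}.
\end{corollary}
\begin{proof}
Let $\ic{C}$ be the internal full subcategory of a generic map $\pi$. Its externalization is equivalent to the full subfibration of the codomain fibration on $\ct{S}$, so $\ic{C}$ is a stack by (U7). Apply Theorem~\ref{thmfact} to $\ic{C}\to1$. The weak equivalence $i\colon\ic{C}\to\ic{C}^\sharp$ has a pseudo-inverse $r$. Let $\pi^\sharp$ be the pullback of $\pi$ along the object part of $r$. Its internal full subcategory is $\ic{C}^\sharp$ because $r$ is fully faithful, and it is generic because $ri\cong\id$.
\end{proof}

\begin{corollary}\label{corsheaves}
Let $\ct{S}$ satisfy \textup{(U1)--(U7)} in $\ct{E}$, and let $(\ic{C},J)$ be a site in $\ct{E}$ with $C_1\to1$ in $\ct{S}$. In the topos of internal sheaves on $(\ic{C},J)$, the maps whose underlying map is in $\ct{S}$ satisfy \textup{(U1)--(U8)}.
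\end{corollary}
\begin{proof}
Working in $\ct{E}$, call a set small if it is isomorphic to a fibre of the generic map. By (U7), a map is in $\ct{S}$ exactly when its fibres are small. Limits and dependent products of sheaves are computed as for presheaves, and $\Omega_J(c)$ is a set of sieves. This gives (U1)--(U4) and (U6).

Let $Y\to X$ be a map of sheaves, $x\in X(c)$, and $S$ a sieve covering $c$. The fibre $Y_x$ embeds in $\prod_{f\in S}Y_{x\cdot f}$, so it is small if all the $Y_{x\cdot f}$ are. This gives (U7). Now we follow \citet{Streicher}. Let $H_\bullet\to H$ be the Hofmann--Streicher universe built from the generic map of $\ct{S}$. Every map in our class is a pullback of it, hence of its sheafification. The sheafification is in the class by the observation just made. Indeed, over the image of $P\in H(c)$ it is the sheafification of the small presheaf $P$, which embeds in $\Omega_J^P$. So (U5) holds, and Corollary~\ref{cordescent} gives (U8).
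\end{proof}

The \emph{axiom of stack completions} states that every category in $\ct{E}$ has a weak equivalence to a category in $\ct{E}$ which is a stack.

\begin{theorem}\label{thmjt}
For a topos $\ct{E}$ with a natural numbers object, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ct{E}$ satisfies the axiom of stack completions;
\item the cofibrations and weak equivalences are those of a model structure on $\Cat(\ct{E})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The category $\Cat(\ct{E})$ has finite limits, and finite colimits by \citet{JW}. Weak equivalences satisfy two-out-of-three and are closed under retracts, by the usual arguments in the internal logic. Call \emph{fibration} a functor with the right lifting property against trivial cofibrations.

Given $F\colon\ic{C}\to\ic{D}$, let $q\colon\ic{Z}\to\ic{D}$ be the fully faithful functor whose object part is the projection $D_0\times\Omega^{C_0}\to D_0$. Then $F=qj$ for the cofibration $j(x)=(Fx,\{x\})$. Since $\Omega^{C_0}$ is injective, $q$ lifts against all cofibrations. In particular it has a section, so it is an equivalence. If $F$ is a fibration and a weak equivalence, then $j$ is a trivial cofibration, so $F$ is a retract of $q$ and lifts against all cofibrations. Thus (ii) holds exactly when every functor is a trivial cofibration followed by a fibration.

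Assume (ii). It suffices to show that a fibrant $\ic{C}$ is a stack. Write a weak equivalence $w\colon\ic{A}\to\ic{B}$ as $qj$ as above. A functor $\ic{A}\to\ic{C}$ extends along $j$, and then up to isomorphism along the equivalence $q$.

For the converse, we claim that a functor $F\colon\ic{C}\to\ic{D}$ with realignment is a fibration whenever $\ic{C}$ is a stack. Let $i\colon\ic{A}\to\ic{B}$ be a trivial cofibration and let $Fa=bi$. There are $h\colon\ic{B}\to\ic{C}$ and $\alpha\colon hi\cong a$. Then $F\alpha=\beta i$ for a unique $\beta\colon Fh\cong b$. Realigning along $A_0\rightarrowtail B_0$ extends $\alpha$ to a family of isomorphisms $\bar\alpha$ over $\beta$. The conjugate $h'$ of $h$ by $\bar\alpha$ satisfies $h'i=a$ and $Fh'=b$, which proves the claim.

Assume (i). A weak equivalence from $\ic{C}$ to a stack $\ic{S}$ can be made a cofibration, by passing to the equivalent category with objects $C_0+S_0$. Applying Theorem~\ref{thmfact} to $\ic{S}\to1$ and using the claim, we get a trivial cofibration $\ic{C}\to\widehat{\ic{C}}$ into a fibrant stack. Any $F\colon\ic{C}\to\ic{D}$ then extends to $\widehat F\colon\widehat{\ic{C}}\to\widehat{\ic{D}}$. By Theorem~\ref{thmfact} again, we may replace $\widehat{\ic{C}}$ by an equivalent category so that $\widehat F$ has realignment, and hence is a fibration. Its pullback $\ic{C}'\to\ic{D}$ is a fibration. The projection $\ic{C}'\to\widehat{\ic{C}}$ is a weak equivalence, being the pullback of one along an isofibration. Therefore $\ic{C}\to\ic{C}'$ is a trivial cofibration.
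\end{proof}

\begin{remark}\label{remcounter}
Descent cannot be omitted from Corollary~\ref{cordescent}. Work in ZFC with an inaccessible cardinal $\kappa$, in the topos of functions $X_1\to X_0$. Let $\ct{S}$ consist of the maps $Y\to X$ such that, for each $x_0\in X_0$, the fibres over $x_0$ and over all $x_1\mapsto x_0$ have a common bound below $\kappa$. Inaccessibility gives (U1)--(U4) and (U6). A map in $\ct{S}$ is a sum, indexed by $X_0$, of maps with bounded fibres. So the sum over $\lambda<\kappa$ of the Hofmann--Streicher families on the sets of rank less than $\lambda$ is generic.

Suppose that a generic map $\pi\colon\widetilde U\to U$ had realignment, and take $u_0\in U_0$ with a singleton fibre. For $\lambda<\kappa$, realign the object $(\lambda\to1)$ along the subterminal object $(\emptyset\to1)$. This gives $u_1\mapsto u_0$ with a fibre of size $\lambda$. Hence $\pi\notin\ct{S}$, a contradiction.
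\end{remark}

\section{A universe of sets with vanishing members}\label{secvanishing}

Without choice, there is no reason for the maps with small fibres to have a generic map, even in sets. By Remark~\ref{remcounter}, we cannot expect to realign the pullbacks of a given map without enlarging their class. In this section, we build a larger class directly, together with its type formers.

Let $\ct{E}$ be a locally cartesian closed pretopos with a natural numbers object $\Nat$, and fix a family $(E_i)_{i\in I}$ in $\ct{E}$. In the internal logic, a set is \emph{small} if some $E_i$ maps onto it. The object $\Ps X$ of small subsets of $X$ is the quotient of $\sum_iX^{E_i}$ which identifies maps with the same image. It classifies families of small subsets of $X$, and it is functorial by direct image. We put $\Os=\Ps1$, and call its elements \emph{small propositions}.

\begin{definition}\label{defsmall}
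A \emph{smallness structure} is such a family together with a collection of objects, called \emph{moderate}, satisfying the following conditions.
\begin{enumerate}[label=(M\arabic*)]
\item Moderate objects include $\Nat$. They are closed under finite products, finite sums, subobjects, $\Ps$, and quotients by equivalence relations with small truth values. Equality in a moderate object has small truth values.
\item The sets $\emptyset$ and $\Nat$ are small. For $X$ and $Y$ moderate, $A\in\Ps X$ and $B\colon A\to\Ps Y$, the sets $\sum_{a\in A}B_a$ and $\prod_{a\in A}B_a$ are small.
\item $\Ps$ preserves epimorphisms between moderate objects.
\item For each moderate $L$ there are a moderate $T$ and an epimorphism $|{-}|\colon T\to\Ps(L\times T)$ which is well founded in this sense. Write $s\prec t$ if $(l,s)\in|t|$ for some $l$. Then $T$ is the only subobject of $T$ which contains $t$ whenever it contains all $s\prec t$.
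\end{enumerate}
\end{definition}

By (M2), small subsets of a moderate object are closed under finite unions, under unions indexed by a small subset of a moderate object, and under separation by small propositions. Small propositions are closed under the connectives, and under quantification over such subsets. Condition (M3) is a collection principle. Given a relation between moderate objects, it says that each small subset of the domain is the projection of a small part of the relation.

Let $L$ be moderate, with a global element $\top$. For subsets $S$ and $S'$ of $L\times X$, we write $S\equiv S'$ when, for each $(l,x)$ in either of them, $l=\top$ or $(l,x)$ is in the other. So the members labelled by $\top$ do not count.

\begin{proposition}\label{propW}
There are a moderate object $W$ and an epimorphism $\sigma\colon\Ps(L\times W)\to W$ such that $\sigma S=\sigma S'$ if and only if $S\equiv S'$.
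\end{proposition}
\begin{proof}
Take $T$ as in (M4). For a symmetric relation $R$ on $T$, let $\Phi(R)(t,t')$ be the conjunction of
\[\forall(l,s)\in|t|.\ \bigl(l=\top\ \vee\ \exists(l',s')\in|t'|.\ (l=l'\wedge R(s,s'))\bigr)\]
and of the same formula with $t$ and $t'$ exchanged. Call $R$ a \emph{bisimulation} if $R\subseteq\Phi(R)$. Put $t\approx t'$ if $(t,t')$ lies in a bisimulation $R\in\Ps(T\times T)$. This is a symmetric relation. We prove by induction on $t$ that, for all $t'$, the proposition $t\approx t'$ is small and
\begin{equation}\label{eqrec}
t\approx t'\iff\Phi(\approx)(t,t').
\end{equation}
The right-hand side only involves propositions $s\approx s'$ with $s\prec t$, so it is small by the induction hypothesis. It follows from the left-hand side because $\Phi$ is monotone. Conversely, suppose that it holds. The set
\[D=\{(s,s')\mid s\prec t,\ s'\prec t',\ s\approx s'\}\]
is small. By (M3), there is a small set of small bisimulations whose union $R$ contains $D$. Then $R\cup\{(t,t'),(t',t)\}$ is a small bisimulation. This completes the induction.

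Reflexivity of $\approx$ follows from \eqref{eqrec} by induction. For transitivity, let $t\approx t'\approx t''$ and argue by induction on $t$. Given $(l,s)\in|t|$, two uses of \eqref{eqrec} show that either $l=\top$, or there are $(l,s')\in|t'|$ and $(l,s'')\in|t''|$ with $s\approx s'\approx s''$. In the second case $s\approx s''$ by the induction hypothesis. Starting from a member of $|t''|$ we likewise get $l=\top$ or such a chain. Hence $t\approx t''$.

The quotient $W=T/{\approx}$ is moderate by (M1). Let $\|t\|\in\Ps(L\times W)$ be the image of $|t|$. The map $t\mapsto\|t\|$ is surjective by (M4) and (M3), and \eqref{eqrec} says that $t\approx t'$ if and only if $\|t\|\equiv\|t'\|$. So $\sigma\|t\|=[t]$ defines the required map.
\end{proof}

Now fix a moderate object $Z$ of atoms. We apply Proposition~\ref{propW} to $L=\Os+Z$, where $\top$ is the true proposition. Put
\[\code{A}=\sigma(\{\bot\}\times A)\quad\text{for }A\in\Ps W,\qquad o=\code{\emptyset}.\]
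Since $\bot$ and the elements of $Z$ differ from $\top$, the maps $\code{-}\colon\Ps W\to W$ and $z\mapsto\sigma\{(z,o)\}$ are injective. The other labels are used in the following lemma.

\begin{lemma}\label{lemext}
There is a map assigning an element $e(u,w)\in W$ to each $w\in W$ and each $u\in\Ps W$ with at most one element, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $x\in u$, then $e(u,w)=x$;
\item if $u$ and $u'$ are each inhabited exactly when $\varphi$ holds, and $e(u,w)=e(u',w')$, then $\varphi$ holds or $w=w'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi\in\Os$ be the proposition that $u$ is inhabited. By (M3), there is a small set $\tilde u\subseteq\Ps(L\times W)$ with $\sigma[\tilde u]=u$. Put
\[e(u,w)=\sigma\Bigl(\bigcup\tilde u\ \cup\ \{(\varphi,w)\}\Bigr).\]
For two choices of $\tilde u$, each member of one is $\equiv$ to a member of the other, so their unions are $\equiv$. Thus the value is independent of $\tilde u$, and $e$ is a map in $\ct{E}$.

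If $x\in u$, then $\varphi=\top$ and $x=\sigma S$ for some $S\in\tilde u$. All members of $\tilde u$ are $\equiv S$, hence so is $\bigcup\tilde u\cup\{(\top,w)\}$. This proves (i).

For (ii), apply the definition of $\equiv$ to the member $(\varphi,w)$. Either $\varphi=\top$, or $(\varphi,w)\in\bigcup\tilde u'$, or $(\varphi,w)=(\varphi,w')$. In the second case $u'$ is inhabited, so again $\varphi$ holds.
\end{proof}

We say that $\pi\colon\widetilde U\to U$ is \emph{closed under} dependent products if it is equipped with a map $\Pi\colon\sum_{A\in U}U^{\pi^{-1}(A)}\to U$ and a family of bijections from the fibre over $\Pi(A,B)$ to the product of the fibres over the $B(a)$. The same wording is used for the other type formers.

\begin{theorem}\label{thmuniverse}
Let $U=\Ps W$ and let $\pi\colon\{(A,w)\mid w\in A\}\to U$ be the projection.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\pi$ is closed under dependent sums, dependent products, equality types, binary sums, and quotients by equivalence relations with small truth values. It classifies $0$, $1$, $\Nat$ and the generic small proposition. It classifies $\Os$ if this is small.
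\item It has realignment along every monomorphism with small truth values.
\item A map $Y\to X$ with small fibres is a pullback of $\pi$ if there is a map $Y\to Z$ which is injective on each fibre.
\end{enumerate}
\end{theorem}
\begin{proof}
A family of small sets with given injections into $W$ is classified by taking images. This proves (c), and for (a) it suffices to give injections. The Kuratowski pair $\langle x,y\rangle=\code{\{\code{\{x\}},\code{\{x,y\}}\}}$ is an injection $W\times W\to W$. For $A\in U$ and $B\colon A\to U$, the sum and the product are small by (M2), and we use
\[(a,b)\mapsto\langle a,b\rangle,\qquad s\mapsto\code{\{\langle a,s(a)\rangle\mid a\in A\}}.\]
For $\Nat$, use $\bar0=o$ and $\overline{n+1}=\code{\{\bar n\}}$. For a binary sum, pair the elements with $\bar0$ or $\bar1$. For a quotient, apply $\code{-}$ to the equivalence classes, which are small. A small proposition $\varphi$ is named by $\{o\mid\varphi\}$; this covers $0$, $1$ and equality types. Finally $\varphi\mapsto\code{\{o\mid\varphi\}}$ is an injection of $\Os$.

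(b) In the internal logic, we are given $A\in U$ and a small proposition $\varphi$, together with $B\in U$ and a bijection $\alpha\colon A\to B$ defined under the assumption $\varphi$. For $a\in A$, the set $u_a=\{\alpha(a)\mid\varphi\}$ is small, has at most one element, and is inhabited exactly when $\varphi$ holds. Put
\[\bar\alpha(a)=e(u_a,a),\qquad \bar B=\{\bar\alpha(a)\mid a\in A\}\in U.\]
If $\varphi$ holds, then $\bar\alpha=\alpha$ and $\bar B=B$ by Lemma~\ref{lemext}(i). Suppose that $\bar\alpha(a)=\bar\alpha(a')$. By Lemma~\ref{lemext}(ii), either $a=a'$ or $\varphi$ holds. In the second case $\alpha(a)=\alpha(a')$, so again $a=a'$. Hence $\bar\alpha\colon A\to\bar B$ is a bijection. Both $\bar B$ and $\bar\alpha$ are functions of the data, so they give the isomorphism required in Definition~\ref{defreal}.
\end{proof}

Before turning to sheaves, we note that the theorem splits the classes of small maps of algebraic set theory. We use the axioms of \citet[Section~2.1]{BM}. They include descent, closure under composition and quotients, and collection. Such a class is \emph{representable} if it contains a family $(E_i)_{i\in I}$ whose fibres cover, in the internal logic, the fibres of every map in the class.

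\begin{corollary}\label{corast}
Let $\ct{S}$ be a representable class of small maps in a topos with natural numbers. Suppose that it contains $\Nat\to1$ and satisfies \textup{(U2)}, \textup{(U4)} and \textup{(U6)}. Then $\ct{S}$ is the closure under descent of a class which contains $\Nat\to1$ and satisfies \textup{(U1)--(U6)} and \textup{(U8)}.
\end{corollary}
\begin{proof}
The class $\ct{S}$ consists of the maps with small fibres. Declare all objects moderate. Then (M1) and (M2) follow from the hypotheses, and (M3) from collection. For (M4), take the initial algebra of the polynomial functor $X\mapsto\sum_i(L\times X)^{E_i}$, which exists by \citet{MP}. Apply Theorem~\ref{thmuniverse} with $Z=\sum_iE_i$, and take the pullbacks of $\pi$. Every small set is a quotient of some $E_i$, so it is isomorphic to a fibre of $\pi$.
\end{proof}

This applies, for instance, to the small maps which an inaccessible cardinal determines in the effective topos \citep[Chapter~IV]{JM}.

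\section{Constructive universes of sheaves}\label{secsheaves}

In this section, we work in CZF, for which we refer to \citep{AR}. The usual constructive counterpart of a Grothendieck universe is an \emph{inaccessible set}. This is a transitive model $V$ of CZF which is \emph{regular}: if $a\in V$ and $R\subseteq a\times V$ is a total relation, there is $b\in V$ such that each element of $a$ is related to one of $b$, and each element of $b$ to one of $a$. It follows that $R$ contains a total relation which belongs to $V$. In particular, $V$ contains every function from an element of $V$ to $V$, and it is closed under exponentials. It also satisfies \emph{fullness}: for $a,b\in V$ there is a set in $V$ of total relations from $a$ to $b$, such that every total relation contains one of them.

Call a set \emph{$V$-small} if it is an image of an element of $V$, and a proposition $\varphi$ \emph{$V$-small} if $\{0\mid\varphi\}\in V$. Call a set \emph{moderate} if it is an image of a subset of $V$ and equality of its elements is $V$-small. The set $V$ is moderate, as are subsets and finite products of moderate sets. Let $X$ be moderate, with $G\subseteq V$ and $p\colon G\to X$ surjective. We need three facts.
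\begin{enumerate}[label=(F\arabic*)]
\item $V$-small propositions are closed under the connectives and under quantification over $V$-small sets, and they cut out $V$-small subsets of $V$-small sets. Indeed, a family of truth values in $V$ indexed by an element of $V$ is in $V$, so bounded separation in $V$ applies.
\item By regularity, a $V$-small subset of $X$ is $p[b]$ for some $b\in V$ with $b\subseteq G$. It is thus in bijection with an element of $V$, namely a quotient of $b$.
\item The $V$-small subsets of $X$ form a moderate set, by (F1) and (F2). They are closed under unions indexed by $V$-small sets: collect the sets $b$ by regularity, and take their union.
\end{enumerate}

A \emph{site presented in $V$} is a category $\ct{C}\in V$ with a function $\Cov\in V$ assigning a set of sieves to each object, such that the sieves containing a member of some $\Cov(c)$ form a Grothendieck topology. Sheaves on such a site form a locally cartesian closed pretopos with natural numbers, and there is a left exact sheafification functor $\sh$ \citep[Section~4]{BM}.

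We call a presheaf $V$-small, or moderate, when the disjoint union of its values is. A subpresheaf is \emph{dense} if every section lies in it locally. A family of sections \emph{generates} a sheaf if their restrictions form a dense subpresheaf. What follows applies also to the sites $\ct{C}/c$, and we write $X|_c$ for the restriction of a sheaf $X$ to $\ct{C}/c$.

\begin{lemma}\label{lemdense}
Let $X$ be a sheaf.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ has a moderate dense subpresheaf $P$, then $X$ is moderate.
\item If $P$ is moreover $V$-small, then $X$ is $V$-small.
\item If $X$ is $V$-small and is generated by sections $(x_g)_{g\in G}$ with $G\subseteq V$, then it is generated by $(x_g)_{g\in b}$ for some $b\in V$ with $b\subseteq G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $p$ map $G\subseteq V$ onto the sections of $P$. A \emph{description} of $x\in X(c)$ is a triple $(c,S,r)\in V$, where $S\in\Cov(c)$ and $r\subseteq S\times G$ is a total relation with $p(g)=x\cdot f$ for all $(f,g)\in r$. Every section has a description by regularity, and is determined by it. Two sections with descriptions $(c,S,r)$ and $(c',S',r')$ are equal if and only if $c=c'$ and $p(g)=p(g')$ whenever $(f,g)\in r$ and $(f,g')\in r'$. This is because $S\cap S'$ covers. The condition is $V$-small by (F1).

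(b) We may take $G\in V$. By fullness and regularity, there is a set $F\in V$ of triples $(c,S,r)$, with $S\in\Cov(c)$ and $r$ a total relation from $S$ to $G$, such that each total relation from such an $S$ to $G$ contains an $r$ with $(c,S,r)\in F$. So every section has a description in $F$. Since $X$ is a sheaf, a triple in $F$ is a description exactly when $p(g)$ lies over the domain of $f$ for all $(f,g)\in r$, and $p(g)\cdot h=p(g')$ whenever $(f,g),(fh,g')\in r$. This condition is $V$-small, so the descriptions in $F$ form an element of $V$.

(c) For $x\in X(c)$ there is $S\in\Cov(c)$ such that each $x\cdot f$ with $f\in S$ is a restriction of some $x_g$. By regularity, $x$ lies in the subsheaf generated by a subfamily indexed by an element of $V$. Collect such index sets for all $x$, by regularity again, and take their union.
\end{proof}

Two sections of a presheaf $P$ become equal in $\sh P$ when they agree on some sieve in $\Cov(c)$. So if $P$ is moderate, its image in $\sh P$ is moderate, and hence so is $\sh P$.

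Let $H(c)$ be the set of presheaves on $\ct{C}/c$ which belong to $V$. Let $H_\bullet(c)$ be the set of pairs $(P,x)$ with $P\in H(c)$ and $x\in P(\id_c)$. These are the Hofmann--Streicher presheaves, and they are moderate. We take $\sh H_\bullet\to\sh H$ as the family $(E_i)_{i\in I}$ of Section~\ref{secvanishing}. Its fibre over the image of $P\in H(c)$ is the sheaf $\sh P$ on $\ct{C}/c$.

\begin{lemma}\label{lemsmall}
A moderate sheaf $A$ on $\ct{C}/c$ is small, in the internal logic at stage $c$, if and only if it is $V$-small.
\end{lemma}
\begin{proof}
If $A$ is $V$-small, it is isomorphic to an element of $H(c)$ by (F2). Conversely, suppose that it is small. There is $S\in\Cov(c)$ such that, for each $f\colon d\to c$ in $S$, the restriction $f^*A$ is a quotient of $\sh P$ for some $P\in H(d)$. The image of $P$ is a $V$-small dense subpresheaf of the moderate sheaf $f^*A$. By Lemma~\ref{lemdense}(b), $f^*A$ is $V$-small, and hence so is the set $A(f)$. By (F3), the sections of $A$ over the arrows in $S$ form a $V$-small dense subpresheaf. We conclude by Lemma~\ref{lemdense}(b).
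\end{proof}

Thus, for $X$ moderate, $(\Ps X)(c)$ is the set of $V$-small subsheaves of $X|_c$. In particular, $\Os(c)$ is the set of closed sieves on $c$ which belong to $V$.

\begin{proposition}\label{propsheaves}
The moderate sheaves and the family $\sh H_\bullet\to\sh H$ form a smallness structure.
\end{proposition}
\begin{proof}
(M1) Products and subobjects are computed pointwise, and $\Ps X$ is moderate by (F3). The object $\Nat$, finite sums and the quotients in question are sheafifications of moderate presheaves. For quotients, note that two sections are related exactly when the identity lies in a certain sieve belonging to $V$. Equality has small truth values because $\{f\mid x\cdot f=x'\cdot f\}$ is in $V$ by (F1).

(M2) The sheaves $\emptyset$ and $\Nat$ are sheafifications of presheaves in $V$. Let $A\subseteq X|_c$ be $V$-small and let $B\colon A\to(\Ps Y)|_c$. The sum $\sum_aB_a$ is a subsheaf of $(X\times Y)|_c$, and it is $V$-small by (F3). By (F2), its projection to $A$ is isomorphic to a map of sheaves which belongs to $V$. The sections of $\prod_aB_a$ over $f\colon d\to c$ are the natural sections of the restriction of that map along $f$. So $\prod_aB_a$ is isomorphic to a sheaf in $V$, by exponentiation and bounded separation in $V$.

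(M3) Let $q\colon Y\to X$ be an epimorphism of moderate sheaves and let $A\subseteq X|_c$ be $V$-small. The sections of $Y|_c$ which $q$ sends into $A$ are indexed by a subset of $V$, and their images generate $A$. By Lemma~\ref{lemdense}(c), a $V$-small set of them suffices. This set generates a subsheaf with image $A$, which is $V$-small by Lemma~\ref{lemdense}(b).

(M4) Let $(l_g)_{g\in G}$, with $G\subseteq V$, enumerate a dense subpresheaf of $L$. A \emph{tree} is a pair $(c,v)\in V$ where $c$ is an object and $v$ is a set of quadruples $(f,g,h,\tau')$ such that
\[\tau'=(c',v')\text{ is a tree},\qquad f\colon d\to c,\qquad h\colon d\to c',\qquad g\in G,\qquad l_g\in L(d).\]
Formally, $\tau$ is a tree if it lies in some $b\in V$ whose elements are all pairs of this form, with the $\tau'$ in $b$. So the trees form a set $\Tr\subseteq V$ by bounded separation, and regularity shows that $\Tr$ is closed under the displayed clause. Induction over trees is an instance of set induction.

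Let $T$ be the sheafification of the sum, over all trees $(c,v)$, of the presheaves represented by $c$. It is moderate, and it is freely generated by sections $t_\tau\in T(c)$ for $\tau=(c,v)$. A quadruple $(f,g,h,\tau')$ determines the section $(l_g,t_{\tau'}\cdot h)$ of $(L\times T)|_c$ over $f$. Let $|t_\tau|$ be the subsheaf generated by the quadruples in $v$. It is $V$-small by Lemma~\ref{lemdense}(b), so this defines $|{-}|\colon T\to\Ps(L\times T)$.

A $V$-small subsheaf $A$ of $(L\times T)|_c$ is generated by the quadruples whose sections it contains. By Lemma~\ref{lemdense}(c), it is generated by a set $v\in V$ of them. Then $A=|t_{(c,v)}|$, so $|{-}|$ is an epimorphism.

Finally, let $Q\subseteq T$ be a subsheaf which internally contains $t$ whenever it contains all $s\prec t$. Suppose that $t_{\tau'}\in Q$ for all the trees $\tau'$ occurring in the quadruples of $\tau=(c,v)$. Then $|t_\tau|\subseteq(L\times Q)|_c$, since this holds for the generators. So $t_\tau\in Q$. By induction over trees, $Q=T$.
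\end{proof}

We can now prove the main theorem. By the \emph{fibres} of a map of sheaves $Y\to X$ we mean here the sets $Y_x$ for $x\in X(c)$. The \emph{sieves} of a subsheaf $Y\subseteq X$ are the sets $\{f\mid x\cdot f\in Y\}$.

\begin{theorem}[CZF]\label{mthm}
Let $V_0\in V_1\in\cdots$ be a finite or infinite sequence of inaccessible sets. In the sheaves on any site presented in $V_0$, there are maps $\pi_k\colon\widetilde U_k\to U_k$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $\pi_k$ classifies $0$, $1$ and $\Nat$. It is closed under dependent sums, dependent products, equality types, binary sums, and quotients by equivalence relations whose sieves are in $V_k$.
\item Each $\pi_k$ has realignment along every monomorphism whose sieves are in $V_k$.
\item A map of sheaves whose fibres are equipped with bijections to elements of $V_k$ is a pullback of $\pi_k$. Each fibre of $\pi_k$ admits a bijection to an element of $V_k$.
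\item There are monomorphisms $U_k\rightarrowtail U_{k+1}$ along which $\pi_{k+1}$ pulls back to $\pi_k$, and which commute strictly with the operations in \textup{(a)}. Moreover $\pi_{k+1}$ classifies $U_k$.
\end{enumerate}
In \textup{IZF}, if $V_0$ contains the power set of $1$, this applies to every Grothendieck topology on a category in $V_0$, and the pullbacks of each $\pi_k$ satisfy \textup{(U1)--(U6)} and \textup{(U8)}.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{propsheaves} and Theorem~\ref{thmuniverse} to $V_k$, with $Z=\sh H_\bullet$. We mark the resulting objects by the index $k$. This gives (a) and (b).

(c) Given such a map $Y\to X$, send $x\in X(c)$ to the presheaf $f\mapsto Y_{x\cdot f}$, transported along the given bijections. This exhibits $Y\to X$ as a pullback of $H_\bullet\to H$, and hence of $\sh H_\bullet\to\sh H$. So Theorem~\ref{thmuniverse}(c) applies. The fibre of $\pi_k$ over $A\in U_k(c)$ is the $V_k$-small subset $A(\id_c)$ of $W_k(c)$, and (F2) applies to it.

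(d) We have $L_k\subseteq L_{k+1}$. In the proof of (M4), take as $G_k$ the disjoint union of the sections of $\Os$ and of $H_\bullet$ at level $k$, all of which are elements of $V_k$. Then $G_k\subseteq G_{k+1}$ and $\Tr_k\subseteq\Tr_{k+1}$. So $T_k\subseteq T_{k+1}$, compatibly with $|{-}|$. By \eqref{eqrec} and induction on $T_k$, the relation $\approx_{k+1}$ restricts to $\approx_k$. Therefore $W_k$ is a subobject of $W_{k+1}$, and $\sigma_{k+1}$ restricts to $\sigma_k$. This gives $U_k\rightarrowtail U_{k+1}$, compatibly with membership. The operations in (a) are defined from $\sigma$ by the same formulas at every level, so they are preserved strictly.

Since $V_k\in V_{k+1}$, bounded separation shows that $G_k$ and $\Tr_k$ belong to $V_{k+1}$. So $T_k$ is small at level $k+1$. The same holds for $U_k$, which is the image of $T_k$ under $t\mapsto\|t\|$ followed by projection. Hence $\{\code{A}\mid A\in U_k\}$ is a global element of $U_{k+1}$, and it names $U_k$.

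For the last statement, each $V_k$ contains all truth values, and so it is closed under subsets and power sets. Thus the topology belongs to $V_0$, all sieves belong to $V_0$, and $\Os=\Omega$ is small. We conclude by Theorem~\ref{thmuniverse}.
\end{proof}

\begin{remarks}\label{remfinal}
(a) In ZFC, part (c) of the theorem says that $\pi_k$ is generic for all maps with $V_k$-small fibres. We recover the hierarchies of \citet{GSS}, now with explicit formulas for the codes and for realignment. In IZF, the theorem gives the strictness axiom of \citet{OP} for all propositions, in cubical sets as in any other category of sheaves on a small site.

\noindent(b) Realignment along all monomorphisms is impredicative. Suppose that a family of sets has it and has a fibre with two elements. Let $K$ be the set of bijections from that fibre to fibres of the family. Given a truth value $\varphi$, consider the automorphism, defined on $\varphi\vee\neg\varphi$, which is the identity if $\varphi$ and the transposition if $\neg\varphi$. Realigning it gives $k\in K$ with $\neg\varphi\Leftrightarrow k\neq\id$. So the $\neg\neg$-stable truth values form a set, and this suffices to interpret second-order arithmetic. A similar phenomenon for injective sets is studied in \citep{ABGS}.

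\noindent(c) We do not claim descent in Theorem~\ref{mthm}. Together with (U5) it implies a choice principle: in sets, it gives a single set $Z$ such that every family of two-element sets has a map to $Z$ which is injective on each member. When the base does have a universe with descent, Corollary~\ref{corsheaves} gives all of (U1)--(U8).

\noindent(d) The proof of Theorem~\ref{mthm} uses the collection property in the definition of an inaccessible set. \citet[Section~7.1]{GSS} also discuss the weaker setting of a topos with a universe for which neither collection nor descent is assumed. By Remark~\ref{remcounter}, such a universe need not have any generic map with realignment. We do not know whether it is always contained in a universe which has one.
\end{remarks}

\end{document}
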